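\documentclass[fleqn,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand*{\B}{\mathcal B}
\newcommand*{\eps}{\varepsilon}
\DeclareMathOperator{\Ev}{E}
\DeclareMathOperator{\Pb}{P}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Hb}{H}

\begin{document}

\title{\textbf{The Minimization of Random Hypergraphs for All Parameters}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $M$ be the number of inclusion-wise minimal sets among $m$ independent $p$-biased subsets of $[n]$, and let $q=1-p$. Bl\"asius, Friedrich, and Schirneck found the order of $\Ev[M]$ for constant $p$ and $m\le q^{-(1-\eps)n}$. We remove both restrictions. We determine $\Ev[M]$ up to absolute constants for all $n$, $m$, and $p$, and up to a factor $1+o(1)$ whenever $n,m\to\infty$. The maximum over $m$ is $\Theta((1+p)^n/\sqrt{1+np^3})$. For constant $p$, the expectation is $n^{\log_{1/q}\ln n+O(1)}$ at $m=\lfloor q^{-n}\rfloor$, and it collapses at $m=(\kappa\ln n+O(1))\,q^{-n}$, where $\kappa=\max_{i\ge1} iq^i/(1-p^i)$.

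We also find the first-order behavior of $M$ itself. If $\Ev[M]\to\infty$, then with high probability either the empty set is sampled or $M=(1+o(1))\,e^{mq^n}\Ev[M]$. Finally, we give a saddle-point formula for the model in which every vertex has its own probability.
\end{abstract}

\section{Introduction}

The \emph{minimization} of a hypergraph consists of the edges that properly contain no other edge. It has the same hitting sets as the whole hypergraph and can be much smaller. Motivated by data profiling, Bl\"asius, Friedrich, and Schirneck~\cite{BFS} studied its size $M$ in the model $\B_{n,m,p}$. There, $m$ edges are drawn independently, and each contains each of $n$ vertices independently with probability $p$. Write $q=1-p$ and $m=q^{-\alpha n}$. For constant $p$ and $\alpha\le 1-\eps$, they proved
\begin{equation}\label{eq:BFS}
 \Ev[M]=\Theta(m)\cdot\Pb[X\le(1-\alpha)n],\qquad X\sim\Bin(n,p),
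\end{equation}
and derived a phase transition at $\alpha=q$. They also showed that $\Ev[M]=\Omega(n)$ at $\alpha=1$, and that $\Ev[M]\to1$ once $m$ exceeds $q^{-n}$ by a suitable power of $n$. They asked what happens if $\alpha\to1$, if $p\to0$, and if the vertices have different probabilities.

We answer the first two questions completely. We give one estimate of $\Ev[M]$ that holds for all $(n,m,p)$ with absolute constants, and we find the exact asymptotics for arbitrary $p=p(n)$. This sharpens \eqref{eq:BFS} already in its original range: the leading constant is $1$ up to the phase transition and oscillates with $\alpha n$ beyond it. For every $\alpha$ tending to $1$ from below, \eqref{eq:BFS} fails by an unbounded factor. At $\alpha=1$ the expectation is superpolynomial in $n$, yet increasing $m$ by a logarithmic factor brings it down to $1$.

Near that point the expectation is a poor guide to the typical hypergraph, because a single copy of the empty set forces $M=1$. We prove that this is the only obstacle to concentration, for all $p$ and $m$ with $\Ev[M]\to\infty$.

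For the third question, we give a formula for arbitrary vertex probabilities bounded away from $1$. It is tight up to constants in the analogue of the range of \eqref{eq:BFS}, and for all $m$ if the probabilities are $O(1/\ln n)$. In the remaining cases we prove it only up to a polynomial factor in $n$.

As in~\cite{BFS}, we group the minimal edges by cardinality. Our main tool is that, after Poissonization, the resulting profile is log-concave from cardinality $2$ on, and that its curvature can be bounded uniformly in all parameters.

\subparagraph*{Related Work.}
Minimal edges are the Pareto minima of random binary vectors. For continuous coordinates in fixed dimension, the number of minima is classical~\cite{BS,BDHT}. Hwang~\cite{Hwang} found its expectation uniformly in the dimension. Ilienko and Jin~\cite{IJ} and Bhattacharjee, Ilienko, Jin, and Molchanov~\cite{BIJM} obtained limit laws in growing dimension. The continuous model has no parameter $p$, no repeated points, and no atom at the least element, so these results do not cover $\B_{n,m,p}$. Jacobovic and Zuk~\cite{JZ} located, for any fixed coordinate distribution, the threshold at which a given vector stops being extremal. For Bernoulli coordinates this is the transition at $\alpha=q$. They also give finite sums for the moments in that case and ask for non-degenerate limit laws. Their count omits repeated vectors, whereas $M$ counts each once. The binomial tail bound of~\cite{BFS} has been superseded by that of Zhu, Li, and Hayashi~\cite{ZLH}, and we do not pursue that direction.

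We use several standard techniques. Poissonization, exponential tilting, and second moments expressed through the meet of two points all appear in the continuous setting, see~\cite{BIJM}. Tilting followed by normal approximation goes back to Cram\'er and to Bahadur and Ranga Rao~\cite{BR}. Periodic fluctuations like ours are familiar from harmonic sums~\cite{FGD}.

\subparagraph*{Outline.}
Section~\ref{sec:results} states the results and Section~\ref{sec:prelim} collects tools. Section~\ref{sec:profile} analyzes the profile, from which Section~\ref{sec:size} derives the expectation. Section~\ref{sec:conc} treats concentration and Section~\ref{sec:unequal} unequal probabilities.

\section{Model and Main Results}\label{sec:results}

Let $n\ge2$ and $m\ge1$ be integers, $0<p<1$, $q=1-p$, and $X\sim\Bin(n,p)$. Let $M=|\min(\B_{n,m,p})|$, where a repeated minimal edge counts once. For $0\le i\le n$, put
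\[
 \lambda_i=mq^{n-i},\qquad \rho_i=p^i\lambda_i,\qquad \delta_i=\lambda_i-\rho_i,\qquad
 t_i=\binom ni e^{-\delta_i}(1-e^{-\rho_i}).
\]
For a fixed $i$-set, $\lambda_i$, $\rho_i$, and $\delta_i$ are the expected numbers of edges that are contained in it, equal to it, and properly contained in it. We call $(t_i)$ the \emph{profile}. Let $k$ maximize $t_i$ over $2\le i\le n$, and define
\[
 \sigma^2=\frac{k(n+1-k)}{n+1},\qquad
 \beta=\ln\frac{(n+1-k)p}{kq},\qquad
 w=1+\min\Big(\sigma,\ \frac1\beta+\frac1{\sqrt{p\beta}}\Big).
\]
If $\beta\le0$, we set $w=1+\sigma$. The index $k$ is easy to locate. By Lemma~\ref{lem:penalty}, it is the point where the decreasing sequence $\ln\frac{(n+1-i)p}{iq}$ crosses an increasing sequence that equals $pmq^{n-i}$ up to a relative error of $p^{i-2}$.

\begin{theorem}\label{thm:order}
For all $n$, $m$, and $p$, we have $\Ev[M]=\Theta(1+t_1+w\,t_k)$ with absolute constants.
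\end{theorem}

The next theorem gives the exact asymptotics. Every sequence of parameters with $n,m\to\infty$ has a subsequence that falls under one of its cases.

\begin{theorem}\label{thm:exact}
Let $n,m\to\infty$ and let $p=p(n)$ be arbitrary.
\begin{enumerate}[(i)]
\item If $p\beta\to\infty$, then $\Ev[M]\sim t_0+t_1+t_k+\max(t_{k-1},t_{k+1})$. Inside the maximum, a term with index outside $[2,n]$ is read as $0$.
\item If $p\beta$ is bounded above and $\sigma\to\infty$, then
\[
 \Ev[M]\sim t_0+t_1+m\Pb[X=k]\sum_{j\in\mathbb Z}\exp\Big(\beta j-\frac{j^2}{2\sigma^2}-\lambda_kq^{-j}\Big).
\]
\item If $p\beta$ is bounded above and $n-k=O(1)$, then $q=\Theta(1/n)$ and $\Ev[M]\sim m\Pb[X<\ell]+t_\ell$, where $\ell$ is an integer nearest to $n-\log_{1/q}m$.
\item If $p\beta$ is bounded above and $k=O(1)$, then $\Ev[M]\to1$.
\end{enumerate}
\end{theorem}

For constant $p$, the answer can be put in the terms of~\cite{BFS}. Let $m=q^{-\alpha n}$ and $i^*=(1-\alpha)n$, and let $\Hb$ be the binary entropy function.

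\begin{theorem}\label{thm:constant}
Let $p$ and $\eps>0$ be constant and let $n\to\infty$.
\begin{enumerate}[(i)]
\item If $\limsup\alpha\le q$, then $\Ev[M]\sim m\Pb[X\le i^*]$.
\item If $q+\eps\le\alpha\le1-\eps$, then, with $z=\alpha p/((1-\alpha)q)$,
\[
 \Ev[M]\sim\frac{2^{(\Hb(\alpha)+(1-\alpha)\log_2p)n}}{\sqrt{2\pi\alpha(1-\alpha)n}}
 \sum_{y\in\mathbb Z+\alpha n}z^y\exp(-q^{-y}).
\]
\item If $\liminf\alpha\ge1$, then Theorem~\ref{thm:exact}(i) applies. If in addition $\alpha\le1$, then, with $L=\ln(n/(1+i^*))$,
\[
 \Ev[M]=m\Pb[X\le i^*]\cdot\exp\big(L\log_{1/q}L+O(L)\big).
\]
In particular, $\Ev[M]=n^{\log_{1/q}\ln n+O(1)}$ for $m=\lfloor q^{-n}\rfloor$.
\item Let $\kappa=\max_{i\ge1}iq^i/(1-p^i)$ and let $I$ be the set of maximizers. If $\alpha\ge1$ and $mq^n-\kappa\ln n\to y\in[-\infty,\infty]$, then
\[
 \Ev[M]\to1+\sum_{i\in I}\frac{e^{-iy/\kappa}}{i!}.
\]
\end{enumerate}
\end{theorem}

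We turn from the expectation to the random variable.

\begin{theorem}\label{thm:lln}
For any $m=m(n)$ and $p=p(n)$ with $\Ev[M]\to\infty$,
\[
 \frac{M}{\Ev[M]}-e^{mq^n}\,\mathbf 1[\emptyset\notin\B_{n,m,p}]\longrightarrow0\quad\text{in probability.}
\]
In particular, $M/\Ev[M]\to1$ in probability if and only if $mq^n\to0$.
\end{theorem}

If $mq^n\to c\in(0,\infty)$, the limit of $M/\Ev[M]$ thus takes the value $e^c$ with probability $e^{-c}$ and is $0$ otherwise.

Now let each edge contain vertex $v$ with probability $p_v=1-q_v$, all choices still being independent. Put $\bar p=\max_vp_v$ and
\[
 \Psi(s)=\Gamma(s)\,m^{1-s}\prod_{v=1}^n\big(p_v+q_v^{1-s}\big),\qquad
 f_s(y)=\frac{\exp(sy-e^y)}{\Gamma(s)}\qquad(s>0).
\]
We write $\psi=\Gamma'/\Gamma$ for the digamma function.

\begin{theorem}\label{thm:unequal}
Suppose $0<p_v\le1-\eps$ for all $v$. Let $s$ be the unique minimizer of $\Psi$, let $V=(\ln\Psi)''(s)$, and let $\Delta=1+\bar p\min(s,\ln n)$.
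\begin{enumerate}[(i)]
\item For all $n$ and $m$, with constants depending only on $\eps$,
\[
 \Ev[M]=e^{\pm O(\Delta)}\Big(1+\frac{\Psi(s)}{\sqrt V}\Big).
\]
We have $\Delta=O(1)$ if $\bar p=O(1/\ln n)$, and also if all $p_v\ge\eps$ and $m\le(\prod_vq_v)^{-(1-\eps)}$.
\item If $\bar p\ln n\to0$ and $\Ev[M]\to\infty$, then $\Ev[M]\sim\Psi(s)\Ev[f_s(G)]$, where $G$ is normal with mean $\psi(s)$ and variance $V-\psi'(s)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:max}
For all $n$ and $p$, we have $\max_m\Ev[M]=\Theta\big((1+p)^n/\sqrt{1+np^3}\,\big)$ with absolute constants. For unequal probabilities $p_v\le1-\eps$, the maximum is $\Theta\big(\prod_v(1+p_v)/\sqrt{1+\sum_vp_v^3}\,\big)$ with constants depending only on $\eps$.
\end{corollary}

\section{Preliminaries and Notation}\label{sec:prelim}

We write $r=p/q$, so that $\rho_i=\lambda_0r^i$. Note that $\delta_{i+1}=\lambda_i(1-p^{i+1})/q\ge\lambda_i$. We use the inequalities $x/(1+x)\le1-e^{-x}\le\min(1,x)$ for $x\ge0$. To prove a limit, it suffices to prove it along some subsequence of any given subsequence. We may therefore assume that auxiliary quantities converge in $[-\infty,\infty]$.

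\subparagraph*{Poissonization.}
Suppose the edges are drawn from an arbitrary distribution $\mu$ on the subsets of $[n]$. Extending the notation above, put
\[
 \rho(S)=m\mu(S),\quad \lambda(S)=\sum_{S'\subseteq S}\rho(S'),\quad \delta(S)=\lambda(S)-\rho(S),\quad
 t(S)=e^{-\delta(S)}-e^{-\lambda(S)},
\]
and $T=\sum_St(S)$. For $\B_{n,m,p}$ we have $T=\sum_it_i$.

\begin{lemma}\label{lem:poisson}
With absolute constants, $\Ev[M]=\Theta(T)$ and
\[
 \sum_S\big|\Pb[S\text{ is a minimal edge}]-t(S)\big|=O\Big(\frac{\ln^2(2m)}{m}\Big)\,T.
\]
\end{lemma}

\begin{proof}
The sum $T$ is the expected size of the minimization when the number of edges is Poisson with mean $m$. Hence $T$ and $\Ev[M]$ both lie in $[1-1/e,\,m]$, which settles bounded $m$. In general,
\[
 \Pb[S\text{ is a minimal edge}]=\int_{\delta(S)/m}^{\lambda(S)/m}m(1-x)^{m-1}\,dx,\qquad
 t(S)=\int_{\delta(S)/m}^{\lambda(S)/m}me^{-mx}\,dx .
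\]
For $x\le3(\ln m)/m$, the ratio of the integrands is $1+O((\ln m)^2/m)$. For larger $x$, both are $O(m^{-2})$. The lengths of the intervals sum to $1$, and both claims follow.
\end{proof}

\subparagraph*{The Gamma Kernel.}
The function $f_s$ is a unimodal probability density. Let $\nu^2=\psi'(s)=\sum_{j\ge0}(s+j)^{-2}$, so that $\max(s^{-1},s^{-2})\le\nu^2\le s^{-1}+s^{-2}$. Stirling's formula and $\Gamma(s+1)=s\Gamma(s)$ give the standard estimates
\begin{align}
 f_s(\ln s+u)&=\Theta(\sqrt s)\,e^{-s(e^u-1-u)}, &&|\psi(s)-\ln s|\le1/s &&(s\ge1),\label{eq:large-s}\\
 f_s(y)&=\Theta(s)\,e^{sy-e^y}, &&{-2/s}\le\psi(s)\le-1/(2s) &&(s<1).\label{eq:small-s}
\end{align}
The $\Theta$-factors depend on $s$ alone. In both cases $\max f_s=\Theta(1/\nu)$.

\subparagraph*{Normal Approximation.}
We use the Berry--Esseen inequality in the following form~\cite[Section~XVI.5]{Feller}. If $\xi_1,\dots,\xi_n$ are independent and centered with total variance $\tau^2>0$, then the distribution function of their sum differs from that of $N(0,\tau^2)$ by at most $6\sum_v\Ev[|\xi_v|^3]/\tau^3$.

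\section{The Shape of the Profile}\label{sec:profile}

All constants in this section are absolute. We write the profile as a binomial weight times a penalty,
\begin{equation}\label{eq:penalty}
 t_i=m\Pb[X=i]\,e^{-h_i},\qquad e^{-h_i}=\int_0^1e^{-\lambda_i(1-yp^i)}\,dy,\qquad \delta_i\le h_i\le\lambda_i .
\end{equation}
For $1\le i\le n$, define
\[
 \beta_i=\ln\frac{(n+1-i)p}{iq},\qquad c_i=h_i-h_{i-1},\qquad g_i=\ln\frac{t_i}{t_{i-1}}=\beta_i-c_i .
\]
Thus $\beta=\beta_k$, and $e^{\beta_i}=\Pb[X=i]/\Pb[X=i-1]$. For $1\le i<n$,
\begin{equation}\label{eq:beta}
 \frac1{i+1}+\frac1{n-i+1}\le\beta_i-\beta_{i+1}\le\frac1i+\frac1{n-i}.
\end{equation}
The increments of the penalty grow geometrically.

\begin{lemma}\label{lem:penalty}
The following hold whenever the indices lie in $[1,n]$.
\begin{enumerate}[(i)]
\item $c_i>0$ and $|c_i-p\lambda_i|\le p^{i-1}\lambda_i$.
\item $c_{i+1}\ge(1+p/2)c_i$ for $i\ge4$, and $c_4\ge(1+2p^2)c_3$.
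\item $c_{i+1}\le(1+8p)c_i$ for $i\ge3$ and $p\le1/2$.
\end{enumerate}
In particular, $g_i-g_{i+1}\ge\beta_i-\beta_{i+1}>0$ for $i\ge3$, so $t_2,\dots,t_n$ is log-concave.
\end{lemma}

\begin{proof}
The integrand in \eqref{eq:penalty} decreases with $i$, so $c_i>0$. We have $h_i=\lambda_i-\ln\int_0^1e^{y\rho_i}dy$, and the last logarithm is a $1$-Lipschitz function of $\rho_i$. Since $\lambda_i-\lambda_{i-1}=p\lambda_i$ and $\rho_i-\rho_{i-1}=(p-q)p^{i-1}\lambda_i$, we obtain (i). In particular, $c_i\le2p\lambda_i$ for $i\ge2$.

For (ii), write $h_i=\delta_i+\ln\rho_i-\ln(1-e^{-\rho_i})$. The term $\ln\rho_i$ is linear in $i$. The function $\ln(1-e^{-\rho})$ is concave in $\ln\rho$, because its derivative $\rho/(e^\rho-1)$ decreases. Therefore
\[
 c_{i+1}-c_i\ge\delta_{i+1}-2\delta_i+\delta_{i-1}=p^2\lambda_{i+1}\big(1-p^{i-3}(p-q)^2\big).
\]
For $i\ge4$, this is at least $p^2\lambda_{i+1}q=p^2\lambda_i\ge pc_i/2$. For $i=3$, it equals $4p^3\lambda_3\ge2p^2c_3$.

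Finally, for $i\ge3$, part (i) gives $c_{i+1}/c_i\le(1+p^2)/q^2=1+2p/q^2$, which proves (iii).
\end{proof}

By the choice of $k$,
\begin{equation}\label{eq:mode}
 0<c_k\le\beta\quad\text{if }k\ge3,\qquad\qquad c_{k+1}\ge\beta_{k+1}\quad\text{if }k<n .
\end{equation}
We show next that $w$ is the width of the peak at $k$.

\begin{lemma}\label{lem:width}
There is an absolute constant $C$ such that $t_i\le C\,t_k\,e^{-|i-k|/(Cw)}$ for $2\le i\le n$. Moreover, $\sum_{i\ge2}t_i=\Theta(w\,t_k)$.
\end{lemma}

\begin{proof}
We have $\sigma^{-2}=1/k+1/(n+1-k)$ and thus $\sigma^2\le\min(k,n+1-k)$. For $|i-k|\le\sigma+2$, inequality \eqref{eq:beta} shows that $\beta_i-\beta_{i+1}$ is $\Omega(\sigma^{-2})$, and that it is $\Theta(\sigma^{-2})$ if $\sigma\ge10$.

By log-concavity, the first claim follows if we find $J=O(w)$ such that each of the indices $k\pm J$ lies outside $[2,n]$ or satisfies $\ln(t_k/t_{k\pm J})=\Omega(1)$. Consider first $J=\lceil\sigma\rceil+1$. For $0\le j<J$, the slopes $g_{k-j}$ and $-g_{k+1+j}$ are $\Omega(j/\sigma^2)$ as long as their indices lie in $[3,n]$. Summing over $j$ gives $\Omega(1)$. This suffices if $\sigma\le10$ or $w=1+\sigma$.

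Otherwise, $k>100$, $\beta>1/\sigma$, and $w=1+1/\beta+1/\sqrt{p\beta}$. Take $J=\lceil w\rceil\le\sigma+2$. By \eqref{eq:beta} and \eqref{eq:mode}, $c_{k+1}\ge\beta-2/\sigma^2\ge\beta/2$. For $0\le j<J$, Lemma~\ref{lem:penalty}(ii) gives
\begin{align*}
 -g_{k+1+j}&\ge c_{k+1+j}-c_{k+1}\ge\beta pj/4,\\
 g_{k-j}&\ge\beta-c_{k-j}\ge\beta\big(1-(1+p/2)^{-j}\big)\ge\beta\min(1,pj)/3 .
\end{align*}
Both sums over $j$ are $\Omega(\min(\beta J,\,p\beta J^2))=\Omega(1)$. This proves the first claim and hence the upper bound on $\sum_{i\ge2}t_i$.

For the lower bound we may assume $w\ge20$. Let $J=\lfloor(w-1)/2\rfloor\le\sigma$ and $0\le j<J$. If $J\le1/\beta$, we use $g_{k-j}\le\beta_{k-j}\le\beta+O(j/\sigma^2)$. If $J>1/\beta$, then $J\le1/\sqrt{p\beta}$, and so $p\le1/(\beta J^2)<1/J\le1/2$. In that case, Lemma~\ref{lem:penalty}(iii) and \eqref{eq:mode} give
\[
 g_{k-j}\le g_{k-j}-g_{k+1}\le(j+1)\big(O(\sigma^{-2})+8p\beta\big).
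\]
In both cases $\sum_{j<J}g_{k-j}=O(1)$. Hence each of $t_{k-J},\dots,t_k$ is $\Omega(t_k)$.
\end{proof}

\section{Expected Size of the Minimization}\label{sec:size}

\subsection{Arbitrary Sampling Probability}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Lemmas~\ref{lem:poisson} and~\ref{lem:width} give $\Ev[M]=\Theta(t_0+t_1+wt_k)$. We may replace $t_0$ by $1$, since $t_0\le1\le\Ev[M]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By Lemma~\ref{lem:poisson}, $\Ev[M]\sim T$. We first show that
\begin{equation}\label{eq:degenerate}
 k=O(1)\ \text{ and }\ p\to0\qquad\text{imply}\qquad T-t_0\to0 .
\end{equation}
For $i\ge1$ we have $t_i\le\binom ni\rho_ie^{-\delta_i}\le(nr)^i\lambda_0e^{-\lambda_0}$. If $np$ is bounded, then $\lambda_0=mq^n\to\infty$. If $np\to\infty$, then $\ln(np)\sim\beta_{k+1}\le c_{k+1}\le2p\lambda_{k+1}\sim2p\lambda_0$, so $\lambda_0/\ln(np)\to\infty$. In both cases $t_1,t_k\to0$. As $w=O(1)$, Lemma~\ref{lem:width} yields \eqref{eq:degenerate}.

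\medskip\noindent\emph{Case (i).}
If $k\le4$ and $p\to0$, the claim follows from \eqref{eq:degenerate}. We may thus assume $k\ge5$ or $p=\Omega(1)$. Let $|i-k|\le1$ and $3\le i<n$. Then $\beta_i\ge\beta-2$, and $c_{i+1}-c_i=\Omega(pc_i)$ by Lemma~\ref{lem:penalty}(ii). So either $g_i\ge\beta/2$, or else $c_i\ge\beta/2-2$ and $g_i-g_{i+1}=\Omega(p\beta)$. It follows that $\max(g_i,-g_{i+1})\to\infty$.

We apply this to each admissible $i$. For $i=k+1$ it gives $g_{k+2}\to-\infty$, and for $i=k-1$ it gives $g_{k-1}\to\infty$. By log-concavity, the terms $t_i$ with $i\ge2$ and $|i-k|\ge2$ sum to $o(t_k)$. For $i=k$ it gives $\min(t_{k-1},t_{k+1})=o(t_k)$.

\medskip\noindent\emph{Case (ii).}
Here $k\to\infty$ and $n-k\to\infty$. We claim that $p^k\to0$. This is clear for $p\le1/2$. For $p>1/2$ we have $\beta=O(1)$ and thus $kq=(n+1-k)pe^{-\beta}\to\infty$. Consequently, $Q=p^{-k/4}$ satisfies $Qp^2\to\infty$. Lemma~\ref{lem:penalty}(i) and \eqref{eq:mode} give $\lambda_k=O(\beta/p)=O(p^{-2})$. Also, $\beta w\le\beta+1+\sqrt{\beta/p}=O(1/p)$.

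Let $u_j=m\Pb[X=k]\exp(\beta j-j^2/(2\sigma^2)-\lambda_kq^{-j})$. Fix $A>0$ and let $|j|\le Aw$. Since $|j|=O(\sigma)$, summing \eqref{eq:beta} twice shows that
\[
 \ln\frac{\Pb[X=k+j]}{\Pb[X=k]}=\beta j-\frac{j^2}{2\sigma^2}+O\Big(\frac{|j|}{\sigma^2}+\frac{|j|^3}{\sigma^4}\Big)
 =\beta j-\frac{j^2}{2\sigma^2}+o(1).
\]
As $k+j\ge k/2$, we have $(1-Q^{-2})\lambda_{k+j}\le h_{k+j}\le\lambda_{k+j}$. If $\lambda_{k+j}\le Q$, which includes $j=0$, it follows that $t_{k+j}\sim u_j$. If $\lambda_{k+j}>Q$, then $t_{k+j}$ and $u_j$ are both at most $t_k\exp(O(p^{-2})-Q/2)=o(t_k)$. Hence $t_{k+j}-u_j=o(t_k)$ uniformly for $|j|\le Aw$.

By Lemma~\ref{lem:width}, this implies $u_j\le u_0/2$ at $j=\pm\lceil A_0w\rceil$ for an absolute constant $A_0$. The sequence $(u_j)$ is log-concave. So for both sequences, the terms with $|j|>Aw$ sum to $O(e^{-\Omega(A)}wt_k)$. Letting $A\to\infty$, we obtain $\sum_{i\ge2}t_i-\sum_ju_j=o(wt_k)$. This is $o(T)$ by Lemma~\ref{lem:width}.

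\medskip\noindent\emph{Case (iii).}
From $\beta>0$ we get $kq<n+1-k=O(1)$. Thus $p\to1$, $\beta=O(1)$, and $q=\Theta(1/n)$. Now $1-p^{k-2}=\Omega(1)$, so Lemma~\ref{lem:penalty}(i) and \eqref{eq:mode} give $\lambda_k=O(1)$. Hence $m=\lambda_kq^{k-n}\le n^{O(1)}$ and $\ell=n-O(1)$. For $i<\ell$ we have $h_i\le\lambda_i\le\sqrt q\to0$. For $i>\ell$ we have $h_i\ge\delta_i=\Omega(\sqrt n)$, and these levels contribute at most $me^{-\Omega(\sqrt n)}=o(1)$.

\medskip\noindent\emph{Case (iv).}
Here $\beta=\ln(np/q)+O(1)$, so the bound on $p\beta$ forces $p\to0$. The claim follows from \eqref{eq:degenerate} and $t_0\le1\le\Ev[M]$.
\end{proof}

\subsection{Constant Sampling Probability}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
Two edges are comparable with probability at most $2(1-pq)^n$. For bounded $m$, both sides of (i) are therefore $m-o(1)$. Assume from now on that $m\to\infty$, so that $\Ev[M]\sim T$. Let $\ell=\lfloor i^*\rfloor$. From $\lambda_i=q^{i^*-i}$ and $\lambda_{i-1}\le h_i\le\lambda_i$ we get
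\begin{equation}\label{eq:h}
 q^{2-j}\le h_{\ell+j}\le q^{-j},
\end{equation}
where the lower bound requires $\ell+j\ge1$.

(i) For each fixed $j\ge0$ we have $\beta_{\ell-j}\le o(1)$. Each $\Pb[X=\ell-j]$ is thus at most $1+o(1)$ times any fixed one of its predecessors, and hence is $o(\Pb[X\le\ell])$. Also, $\Pb[X=\ell+j]\le2^j\Pb[X=\ell]$ for all $j\ge1$. By \eqref{eq:penalty}, \eqref{eq:h}, and dominated convergence,
\[
 \Big|\frac Tm-\Pb[X\le\ell]\Big|\le\sum_{j\ge0}q^j\Pb[X=\ell-j]+\Pb[X=\ell]\sum_{j\ge1}2^je^{-q^{2-j}}=o(\Pb[X\le\ell]).
\]

(ii) Write $i=i^*+y$ with $y\in\mathbb Z+\alpha n$. Uniformly for bounded $y$, we have $h_i=q^{-y}+o(1)$, and Stirling's formula gives
\[
 m\Pb[X=i]\sim\frac{2^{(\Hb(\alpha)+(1-\alpha)\log_2p)n}}{\sqrt{2\pi\alpha(1-\alpha)n}}\;z^y .
\]
By log-concavity, $\Pb[X=\ell+j]\le e^{j\beta_\ell}\Pb[X=\ell]$ for all integers $j$. The number $\beta_\ell=\ln z+o(1)$ is bounded away from $0$ and $\infty$. Together with \eqref{eq:h}, this shows that the tails are uniformly summable.

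(iii) If $\beta$ were bounded above along a subsequence, then $k=\Omega(n)$, and \eqref{eq:mode} would give $\lambda_k=O(1)$. This contradicts $\lambda_k=q^{i^*-k}\to\infty$. Hence $p\beta\to\infty$.

Now let $\alpha\le1$. Then $L\to\infty$ and $\Pb[X\le\ell]\sim\Pb[X=\ell]$. The levels up to $\ell$ contribute at most $m\Pb[X\le\ell]$. For $j\ge1$ we have $\beta_{\ell+j}\le L+O(1)$, so by \eqref{eq:h},
\[
 \ln\frac{t_{\ell+j}}{m\Pb[X=\ell]}\le j(L+O(1))-q^{2-j}\le L\log_{1/q}L+O(L)-j .
\]
Summing over $j$ gives the upper bound. For $1\le j\le\ln n$ we also have $\beta_{\ell+j}\ge L-\ln j-O(1)$. At $j=\lfloor\log_{1/q}L\rfloor$, the left-hand side above is therefore at least $jL-O(j\ln j)-L$. This gives the lower bound.

(iv) Let $\kappa_i=iq^i/(1-p^i)$, so that $\delta_i=i\lambda_0/\kappa_i$. For $i\ge1$,
\[
 t_i\le\frac{1}{i!}\exp\big(i(\ln n-\lambda_0/\kappa_i)\big)\le\frac1{i!}\exp\big(-i(\lambda_0-\kappa\ln n)/\kappa\big).
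\]
For fixed $i$, the first inequality is tight up to a constant because $\lambda_0\ge1$. This settles $y=-\infty$. If $y>-\infty$, then $\lambda_0\to\infty$, so $t_0\to1$ and the first inequality is an asymptotic equality for fixed $i$. Thus $t_i\to e^{-iy/\kappa}/i!$ for $i\in I$, and $t_i\to0$ for all other $i\ge1$. Dominated convergence completes the proof.
\end{proof}

\section{Concentration}\label{sec:conc}

The events that two sets are minimal are correlated through the edges inside their intersection. The next lemma shows that, on the levels that matter, only the empty edge contributes to this correlation.

\begin{lemma}\label{lem:overlap}
Let $n,m\to\infty$ with $\lambda_0=O(1)$. Suppose $2\le K\le n$ satisfies $t_K\ge\eps t_{K-1}$ for a constant $\eps>0$. Let $S,S'$ be independent uniform $K$-subsets of $[n]$ and let $H=\min(|S\cap S'|,K-1)$. Then $\Ev[e^{\lambda_H}]=e^{\lambda_0}+o(1)$.
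\end{lemma}

\begin{proof}
Put $\Lambda=\lambda_{K-1}$, $x=K/n$, and
\[
 B=\frac{\delta_K-\delta_{K-1}}{\Lambda}=(p+p^2+\dots+p^{K-1})+p^{K-1}=r(1-p^{K-1})+p^{K-1}.
\]
We may assume that $\Lambda$, $x$, and $p$ converge. Since $\lambda_0\le\lambda_H\le\Lambda$, the claim is trivial if $\Lambda\to0$. So let $\Lambda=\Omega(1)$.

We first show that $R=(1-e^{-\rho_K})/(1-e^{-\rho_{K-1}})$ is $O(B)$. If $p\le1/2$, then $R\le r(1+\rho_{K-1})\le2p(1+\lambda_0)$, and $B\ge p$. If $p>1/2$, then $B\ge1$ and there are two possibilities. For $p^{K-1}\ge1/2$ we have $R\le1+1/\rho_{K-1}\le1+2/\Lambda$. For $p^{K-1}<1/2$, the concavity of $1-e^{-\rho}$ gives $R\le r\le2B$.

Now $\eps\le t_K/t_{K-1}\le Re^{-\Lambda B}/x$. For a constant $C\ge1$, this yields
\begin{equation}\label{eq:key}
 \Lambda B\le\ln(CB/x),\qquad\text{and in particular}\qquad\Lambda\le C/x .
\end{equation}

Suppose first that $x=\Omega(1)$. Then \eqref{eq:key} gives $\Lambda=O(1)$ and $B=\Theta(1)$. As $K\to\infty$, the limit of $p$ lies in $(0,1)$. From $m=\Lambda q^{K-1-n}\to\infty$ we get $n-K\to\infty$. The hypergeometric variable $|S\setminus S'|$ has mean $K(n-K)/n\to\infty$ and variance at most its mean, so it tends to infinity in probability. Hence $\lambda_H=\Lambda q^{K-1-H}\to0$ in probability, and bounded convergence applies.

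Suppose now that $x\to0$. We claim that eventually
\begin{equation}\label{eq:slope}
 \Lambda/(K-1)\le0.6\ln(1/x).
\end{equation}
This is clear if $\Lambda$ is bounded. Otherwise $q^{1-K}=\Lambda/\lambda_0\to\infty$, so $p\to1$ or $p(K-1)\to\infty$. In both cases $(K-1)B\ge\max(2,K-1)\,p\ge2-o(1)$. Dividing \eqref{eq:key} by $(K-1)B$ and using $\ln B\le B$ gives \eqref{eq:slope}.

Since $\lambda_j$ is convex in $j$, \eqref{eq:slope} implies $e^{\lambda_j-\lambda_0}\le x^{-0.6j}$ for $0\le j\le K-1$. A union bound gives $\Pb[H=j]\le\binom Kjx^j\le(eKx/j)^j$ for $j\ge1$. The values $j\ge x^{1/4}K$ therefore contribute at most $\sum_{j\ge1}(ex^{0.15})^j=o(1)$ to $\Ev[e^{\lambda_H-\lambda_0}]$. For $j<x^{1/4}K$, let $\theta=j/(K-1)\le2x^{1/4}$. Then, uniformly in such $j$,
\[
 \lambda_j=\lambda_0^{1-\theta}\Lambda^\theta\le\lambda_0^{1-\theta}(C/x)^{2x^{1/4}}=\lambda_0+o(1).\qedhere
\]
\end{proof}

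\begin{proof}[Proof of Theorem~\ref{thm:lln}]
The hypothesis implies $n,m\to\infty$ and $\Ev[M]\sim T$. Let $Z$ be the indicator of $\emptyset\notin\B_{n,m,p}$. Then $\Ev[Z]\le e^{-\lambda_0}$, and $Z=0$ implies $M=1$. This settles the case $\lambda_0\to\infty$, so assume $\lambda_0=O(1)$.

Fix $0<\eps\le1/4$. Let $K$ be the largest index in $[2,n]$ with $t_K\ge\eps t_{K-1}$, or $K=1$ if there is none. Let $N$ count the minimal edges with cardinality in $[1,K]$, and put $U=t_1+\dots+t_K$. The profile decays geometrically after $K$, so $T-U\le1+2\eps T$. By Lemma~\ref{lem:poisson}, $\Ev[N]\sim U\to\infty$.

Two distinct sets $S,S'$ can both be minimal only if they are incomparable. In that case, let $d$ be the probability that an edge is a proper subset of $S$ or of $S'$. Then $md=\delta(S)+\delta(S')-\lambda(S\cap S')$. By inclusion--exclusion, both sets are minimal edges with probability
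\[
 \int_0^{\mu(S)}\!\!\int_0^{\mu(S')}m(m-1)(1-d-y-y')^{m-2}\,dy'\,dy .
\]
Splitting at $z=4(\ln m)/m$ shows that $(1-z)^{m-2}\le(1+o(1))e^{-mz}+m^{-3}$ uniformly on $[0,1]$. The probability is thus at most
\[
 (1+o(1))\,t(S)\,t(S')\,e^{\lambda(S\cap S')}+\mu(S)\mu(S')/m .
\]
We sum this over all incomparable pairs with cardinalities in $[1,K]$. Such a pair has $|S\cap S'|\le K-1$. Moreover, the intersection size of two uniform sets of given sizes at most $K$ is stochastically dominated by that of two uniform $K$-sets. Lemma~\ref{lem:overlap} therefore gives
\[
 \Ev[N(N-1)]\le(1+o(1))\,e^{\lambda_0}U^2 .
\]
This also holds for $K=1$, where all intersections are empty. Since $NZ=N$,
\[
 \Ev\big[(N-e^{\lambda_0}UZ)^2\big]\le\Ev[N^2]-2e^{\lambda_0}U\Ev[N]+e^{\lambda_0}U^2=o(U^2).
\]
We conclude that
\[
 \Ev\big[|M-e^{\lambda_0}TZ|\big]\le\Ev[M-N]+o(U)+(T-U)\le(4\eps+o(1))\,T .
\]
As $\eps$ was arbitrary, the theorem follows.
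\end{proof}

\section{Unequal Probabilities}\label{sec:unequal}

In this section $0<p_v\le1-\eps$, and constants may depend on $\eps$. We have $\lambda(S)=m\prod_{v\notin S}q_v$ and $\rho(S)=\lambda(S)\prod_{v\in S}p_v$, and
\[
 \Psi(s)=\Gamma(s)\sum_S\rho(S)\lambda(S)^{-s}.
\]
Hence $\Psi$ is strictly log-convex and at least $\Gamma(s)m^{1-s}$, so it has a unique minimizer.

\subsection{Tilting}

For now, let $s>0$ be arbitrary, define $V$ and $\Delta$ as in Theorem~\ref{thm:unequal}, and allow $m$ to be any positive real. Draw a set $S$ with probability proportional to $\rho(S)\lambda(S)^{-s}$. It contains each vertex $v$ independently with probability $x_v=p_v/(p_v+q_v^{1-s})$. Put $a_v=-\ln q_v=\Theta(p_v)$ and
\[
 Y=\ln\lambda(S)=\ln\lambda(\emptyset)+\sum_{v\in S}a_v,\qquad \tau^2=\operatorname{Var}[Y]=\sum_va_v^2x_v(1-x_v).
\]
Differentiation gives $(\ln\Psi)'(s)=\psi(s)-\Ev[Y]$ and $V=\nu^2+\tau^2$. For every $b>0$,
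\begin{equation}\label{eq:tilt}
 \sum_S\rho(S)e^{-b\lambda(S)}=b^{-s}\,\Psi(s)\Ev[f_s(Y+\ln b)].
\end{equation}
We denote the value of this sum at $b=1$ by $T'$.

\begin{lemma}\label{lem:duplicates}
We have $T'\le T\le e+n^{\bar p/\eps^2}T'$ and $T\le1+\sum_S\rho(S)e^{-(1-\bar p)\lambda(S)}$.
\end{lemma}

\begin{proof}
Every set satisfies $\rho(S)e^{-\lambda(S)}\le t(S)\le\rho(S)e^{-\delta(S)}$, and $\delta(S)\ge(1-\bar p)\lambda(S)$ if $S\ne\emptyset$. This proves the first and the last inequality. The sets with $\rho(S)\le\eps^{-2}\bar p\ln n$ contribute at most $n^{\bar p/\eps^2}T'$ to $T$. Any other set of size $j\ge1$ has
\[
 \delta(S)\ge\eps\,\bar p^{\,-j}\rho(S)\ge\eps^{-1}(1+\eps)^{j-1}\ln n\ge j\ln n .
\]
Together with the empty set, these sets contribute at most $\sum_{j\ge0}\binom njn^{-j}\le e$.
\end{proof}

\begin{lemma}\label{lem:local}
For all $s>0$ and all real $y$, we have $\Ev[f_s(Y+y)]=O(\sqrt{\Delta/V})$. If $s$ minimizes $\Psi$, then $\Ev[f_s(Y)]\ge e^{-O(\Delta)}/\sqrt V$.
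\end{lemma}

\begin{proof}
Let $a=\min(\max_va_v,\ 3\ln(en)/s)$ and $W=\nu+a$. Then $a=O(1)$ and
\begin{equation}\label{eq:a}
 a^2/\nu^2\le sa^2=O(\bar p\min(s,\ln n)).
\end{equation}
We have $x_v\le q_v^{s-1}\le e^{-sa_v}/\eps$, and $u^3e^{-su}$ decreases for $u\ge3/s$. Hence the vertices with $a_v>a$ satisfy $\sum a_v^3x_v\le a^3/\eps$. The absolute third central moments of the summands of $Y$ thus add up to at most $a\tau^2+a^3/\eps$. Let $G$ be normal with the same mean and variance as $Y$. If $\tau\ge a$, the Berry--Esseen inequality shows that the distribution functions of $Y$ and $G$ differ by $O(a/\tau)$. The total variation of $f_s$ is $O(1/\nu)$, so integration by parts gives
\begin{equation}\label{eq:BE}
 \big|\Ev[f_s(Y+y)]-\Ev[f_s(G+y)]\big|=O\big(a/(\nu\tau)\big)\qquad\text{if }\tau\ge a .
\end{equation}
For $\tau\ge W$, we combine this with $\Ev[f_s(G+y)]\le1/\tau$. For $\tau<W$, we use $\max f_s=O(1/\nu)$. In both cases $\Ev[f_s(Y+y)]=O((1+a/\nu)/\sqrt V)$, and \eqref{eq:a} gives the upper bound.

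Now let $s$ be the minimizer, so that $\Ev[Y]=\psi(s)$. For a constant $A$, let $I_A=[-AW,AW]$ if $s\ge1$, and $I_A=[-AW,1/(2s)]$ if $s<1$. In the first case $W=O(1)$ and $sW^2=O(\Delta)$. In the second case $W=O(1/s)$. So \eqref{eq:large-s} and \eqref{eq:small-s} give
\[
 f_s(\psi(s)+u)\ge e^{-O(\Delta)}/\nu\qquad\text{for }u\in I_A,
\]
with a constant depending on $A$. Choose $A$ large. If $\tau\ge AW$, the Berry--Esseen bound gives
\[
 \Pb[-AW\le Y-\psi(s)\le0]\ge\frac{AW}{5\tau}-O\Big(\frac a\tau\Big)\ge\frac\nu\tau .
\]
If $\tau<AW$, then $Y-\psi(s)\in I_{A'}$ with probability $\Omega(1)$ for a larger constant $A'$. This follows from Chebyshev's inequality, together with Cantelli's inequality at the upper endpoint if $s<1$. Since $\tau,\nu\le\sqrt V$, both cases give the lower bound.
\end{proof}

\subsection{The Saddle Point and the Maximum}

\begin{proof}[Proof of Theorem~\ref{thm:unequal}]
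(i) Recall that $\Ev[M]=\Theta(T)$. The lower bound follows from $\Ev[M]\ge1$, $T\ge T'$, and Lemma~\ref{lem:local}. By \eqref{eq:tilt} and Lemmas~\ref{lem:duplicates} and~\ref{lem:local},
\begin{equation}\label{eq:upper}
 T\le e+O(\sqrt\Delta)\cdot\min\big(n^{\bar p/\eps^2},\,(1-\bar p)^{-s}\big)\,\frac{\Psi(s)}{\sqrt V}
\end{equation}
for every $s>0$. The minimum is $e^{O(\Delta)}$, which gives the upper bound.

Clearly $\Delta=O(1)$ if $\bar p=O(1/\ln n)$. Suppose all $p_v\ge\eps$ and $m\le(\prod_vq_v)^{-(1-\eps)}$. Then $\psi(s)=\Ev[Y]\le\sum_va_v(x_v-\eps)$ and $x_v\le(1-\eps)^{s-1}$. For $s$ above a constant, the sum is negative while $\psi(s)$ is positive. Hence $s=O(1)$.

(ii) Lemmas~\ref{lem:poisson} and~\ref{lem:duplicates} give $\Ev[M]\sim T'=\Psi(s)\Ev[f_s(Y)]$. By Lemma~\ref{lem:local}, $\Ev[f_s(Y)]=\Theta(1/\sqrt V)$, and by \eqref{eq:a}, $a=o(\nu)$. If $\tau\ge\sqrt{a\nu}$, the error in \eqref{eq:BE} is $O(a/\tau+a/\nu)/\sqrt V=o(1/\sqrt V)$. Otherwise $\tau=o(\nu)$. By \eqref{eq:large-s} and \eqref{eq:small-s}, $f_s(\psi(s)+u)\sim f_s(\psi(s))=\Theta(\max f_s)$ for $u=o(\nu)$. Chebyshev's inequality then shows that $\Ev[f_s(Y)]$ and $\Ev[f_s(G)]$ are both asymptotic to $f_s(\psi(s))$.
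\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:max}]
First let $p_v\le1-\eps$ and take $s=1$. For every $m$, we have $\Psi(1)=\prod_v(1+p_v)$, $V=\Theta(1+\sum_vp_v^3)$, and $\Delta\le2$. So \eqref{eq:upper} gives the upper bound. Let $m_1>0$ be the real value of $m$ for which $\Ev[Y]=\psi(1)$. For this value, $s=1$ is the minimizer, and Lemma~\ref{lem:local} gives $T'=\Omega(\Psi(1)/\sqrt V)$. If $m_1\ge1$, rounding it down reduces $T'$ by a factor of at most $2$. If $m_1<1$, then $T'\le1$ and the lower bound is trivial.

It remains to treat equal probabilities $p>1/2$. Let $i$ maximize $\binom nip^i$ and call the maximum $D$. Since $D/(1+p)^n$ is the largest atom of $\Bin(n,p/(1+p))$, we have $D=\Theta((1+p)^n/\sqrt n)$. For $m=\lceil q^{i-n}\rceil$ we get $1\le\lambda_i\le2$ and $T\ge D\lambda_ie^{-\lambda_i}=\Omega(D)$. Conversely, for every $m$,
\[
 \frac TD\le\sum_{j=0}^n\frac{e^{-\delta_j}-e^{-\lambda_j}}{p^j}
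 \le2\sum_{j:\,p^j\ge1/2}\big(e^{-\delta_j}-e^{-\lambda_j}\big)+\sum_{j:\,p^j<1/2}\lambda_je^{-\lambda_j/2}.
\]
The first sum on the right is at most $1$ because $\delta_{j+1}\ge\lambda_j$. The second is $O(1)$ because $\lambda_{j+1}\ge2\lambda_j$.
\end{proof}

\section{Conclusion}

For a common sampling probability, the size of the minimization is now known to first order for all $p(n)$ and all $m(n)\to\infty$. This holds in expectation, and also in probability whenever the expectation diverges.

Three questions remain. For unequal probabilities, Theorem~\ref{thm:unequal} leaves a factor of up to $n^{O(\bar p)}$ when both $\bar ps$ and $\bar p\ln n$ are large. We have not determined the second-order fluctuations of $M$, and the continuous case~\cite{BIJM} suggests that they need not be Gaussian. Finally, the question of~\cite{BFS} about dependencies between vertices is still open. Lemma~\ref{lem:poisson} holds in that setting, but the product structure used in the later sections is lost.

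\end{document}
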